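# New mapping class group representations on derived block spaces, over every field and in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lentner, Mierach, Schweigert and Sommerhäuser showed that derived block spaces can carry mapping class group representations that are absent from degree zero and cannot be generated from it by Yoneda products. Their example is the torus for $D(S_3)$ in characteristic 3. We prove that new *irreducible* representations occur over every algebraically closed field and in every positive genus. We also determine, for all finite groups, primes and positive genera, exactly when the derived blocks of a Drinfeld double are generated in degree zero, and exactly when they are free over the Yoneda algebra.

## 1. Results

Let $K$ be an algebraically closed field and $A$ a factorizable ribbon Hopf algebra over $K$, with coadjoint module $\mathcal L=A^*$. The mapping class group $\Gamma_g$ of the closed surface $\Sigma_g$ acts projectively on the *derived block spaces*
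$$Z^m_g=\operatorname{Ext}^m_A(K,\mathcal L^{\otimes g})$$
[LMSS1]. This action commutes with the Yoneda action of $\operatorname{Ext}^*_A(K,K)$. The space $Z_g^0$ is Lyubashenko's ordinary block space. Write $\pi=\pi_1(\Sigma_g)$.

### Previously known results

For the double $D(G)$ of a finite group, the derived blocks are the cohomology of the groupoid of $G$-bundles [LMSS2, §5.2]. See [SW, Example 3.13] for a chain-level version and [FF] for degree zero. The best comparisons with degree zero that I know are those of [LMSS2, §§6.2, 7.2–7.6]:

* For abelian $G$, the module $Z^*_g$ is free and generated in degree zero.
* For $G=S_3$, $g=1$ and characteristic 2, it is generated in degree zero but is not free.
* For $G=S_3$, $g=1$ and characteristic 3, it contains new representations, detected by $-I\in SL_2(\mathbb Z)$, and is not generated in degree zero.

Over $\mathbb C$ and in genus one, Lachowska and Qi [LQ, §5] give a decomposition of the derived centre of $u_q(\mathfrak{sl}_2)$ under the modular group. I claim no priority in characteristic zero and genus one. Schweigert–Woike [SW] and Negron [N] give other constructions of derived actions in all genera. I know of no earlier proof that new representations occur in any genus $g\ge2$.

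### New results

Call a composition factor of $Z^m_g$ **new** if it is not projectively equivalent to any composition factor of $Z_g^0$. A new factor cannot occur in the Yoneda submodule generated by $Z_g^0$, since that submodule is a quotient of a sum of copies of $Z_g^0$.

**Theorem A.** *For every algebraically closed field $K$ and every $g\ge1$, some factorizable ribbon Hopf algebra over $K$ has a new composition factor in some $Z^m_g$. One can take:*

| char $K$ | genus | Hopf algebra | $m$ |
|---|---|---|---|
| $0$ | $g\ge1$ | the double of the 8-dimensional Nichols Hopf algebra | 1 |
| $p$ odd | $g\ge1$ | $D(\mathbb F_p\rtimes\{\pm1\})$ | 1 |
| $2$ | $g\ge2$ | $D(A_4)$ | 1 |
| $2$ | $g=1$ | $D(G)$ for an explicit $G$ of order 2184 | 4 |

Since $\Gamma_0$ is trivial, this covers every possible field and genus.

**Theorem B.** *For every positive characteristic and every $g\ge1$, there are a finite group $G$ and a mapping class that acts as the identity on $Z^0_g$ for $D(G)$, but does not act by a scalar on some $Z_g^m$.*

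A subgroup $Q$ of a finite abelian $p$-group $P$ is **neat** if $Q\cap P^p=Q^p$. For a homomorphism $f:\pi\to G$, let $C_G(f)$ be the centralizer of its image.

**Theorem C.** *Let $\operatorname{char}K=p>0$, let $G$ be a finite group with Sylow $p$-subgroup $P$, and let $g\ge1$. For $D(G)$, the following are equivalent.*

1. *$Z^*_g$ is generated in degree zero over the Yoneda algebra $H^*(G,K)$.*
2. *$p\nmid|[G,G]|$, so that $G=O_{p'}(G)\rtimes P$ with $P$ abelian, and the image of $C_G(f)$ in $P$ is neat for every $f:\pi\to G$.*

*For $g\ge2$ they are also equivalent to a condition independent of $g$:*

3. *$p\nmid|[G,G]|$, and $C_P(x)$ is neat in $P$ for every $x\in G$.*

*Moreover, for every $g\ge1$, the module $Z^*_g$ is free over $H^*(G,K)$ if and only if $P$ is central in $G$.*

Thus generation in degree zero fails in every positive genus whenever $p$ divides $|[G,G]|$. If $P$ is elementary abelian, this is the only obstruction.

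## 2. Tools

In §§2–5 we have $\operatorname{char}K=p>0$, and we write $H^*(G)=H^*(G,K)$.

The based mapping class group $\tilde\Gamma$ acts on $\Omega=\operatorname{Hom}(\pi,G)$, commuting with conjugation by $G$. By [LMSS2, §5.2] and Shapiro's lemma,
$$Z_g^*=H^*(G,K[\Omega])=\bigoplus_{[f]\in\Omega/G}H^*(C_G(f)).\tag{1}$$
Here $\tilde\Gamma$ acts linearly through the coefficients, and this action factors through $\Gamma_g$. The Yoneda algebra $H^*(G)$ acts on each summand by restriction. In particular, $Z_g^0$ is the permutation module on $\Omega/G$.

If $\psi f=afa^{-1}$, then $\psi$ acts on the orbit $G/C_G(f)$ by right multiplication by $a$. It therefore acts on the summand $H^*(C_G(f))$ by conjugation by $a^{\pm1}$. The sign convention will not matter.

Let $T_c$ be the Dehn twist about a simple closed curve $c$ missing the base point. We use two standard facts [FM].

* **(T1)** $T_c^n$ changes a loop by inserting conjugates of $c^{\pm n}$. So it fixes every $f$ with $f(c)^n=1$.
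* **(T2)** Let $\ell\nmid n$ be prime. For nonseparating $c$, the element $T_c^n$ acts on $H^1(\Sigma_g,\mathbb F_\ell)$ as a nontrivial transvection. These transvections generate $Sp_{2g}(\mathbb F_\ell)$, and any one of them generates it as a normal subgroup.

The standard generators $\alpha_i,\beta_i$ of $\pi$ are freely homotopic to nonseparating simple closed curves.

We also use the following published results about finite groups $C\le G$.

* **(Q)** Two homomorphisms from an elementary abelian $p$-group to $G$ that induce the same map in cohomology are conjugate. If $\operatorname{res}^G_C$ is injective, every elementary abelian $p$-subgroup of $G$ is conjugate into $C$. The Krull dimension of $H^*(G)$ is the $p$-rank of $G$. See [Q1, La].
* **(D)** The depth of $H^*(G)$ is at least the rank of the centre of a Sylow $p$-subgroup [D].
* **(BC)** If $H^*(G)$ is Cohen–Macaulay, its quotient by a homogeneous system of parameters of degrees $n_i\ge2$ is a Poincaré duality algebra with top degree $\sum(n_i-1)$ [BC].
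* **(M)** If $\operatorname{res}^G_C$ is bijective, then $C$ contains a Sylow $p$-subgroup of $G$ and controls $p$-fusion [M].
* **(Br)** If a Sylow $p$-subgroup $P$ of $G$ is abelian, then $P\cap P^x=O_p(G)$ for some $x\in G$ [Br].

## 3. Proof of Theorem C

By (1), generation in degree zero means that all restrictions $H^*(G)\to H^*(C_G(f))$ are surjective. For $g\ge1$, every $C_G(x)$ occurs as some $C_G(f)$: send $\alpha_1$ to $x$ and the other generators to 1. For $g\ge2$, every $C_G(a,b)$ occurs, using $\alpha_1$ and $\alpha_2$.

The key step is a rigidity lemma. Duality was applied to this class of groups, for other purposes, in [AK, Ku].

**Lemma 3.1.** *Suppose that all elements of order $p$ in $P$ are central in $P$, and that $C\le G$ contains them. If $\operatorname{res}^G_C$ is surjective, or makes $H^*(C)$ a free $H^*(G)$-module, then it is bijective.*

*Proof.* The groups $G$ and $C$ have the same $p$-rank, and in their Sylow subgroups all elements of order $p$ are central. By (Q) and (D), their cohomology rings are Cohen–Macaulay of the same dimension.

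Choose a homogeneous system of parameters $\zeta_i$ of $H^*(G)$, of even degrees. Since $H^*(C)$ is finite over $H^*(G)$, these restrict to a system of parameters of $H^*(C)$. Both rings are free over $K[\zeta]$. By (BC), their quotients $\bar H_G$ and $\bar H_C$ by the parameters are Poincaré duality algebras *with the same top degree*.

If restriction is surjective, then $\bar H_G\to\bar H_C$ is bijective in the top degree. Every nonzero homogeneous ideal of a Poincaré duality algebra contains the top degree, so this map is an isomorphism. Hence $H^*(G)$ and $H^*(C)$ have the same Hilbert series, and restriction is bijective.

If $H^*(C)$ is free with homogeneous generators of degrees $d_j$, then $\bar H_C$ is free over $\bar H_G$ with generators of those degrees. Equality of top degrees forces all $d_j=0$. As $H^0(C)=K$, there is exactly one generator. ∎

**Proposition 3.2.** *If $H^*(G)\to H^*(C_G(x))$ is surjective for all $x\in P$, then $p\nmid|[G,G]|$.*

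*Proof.* Let $x\in P$ have order $p$, and let $y\in C_G(x)$ be $G$-conjugate to $x$. The homomorphisms $\mathbb Z/p\to C_G(x)$ defined by $x$ and $y$ agree on the image of $H^*(G)$, hence on all of $H^*(C_G(x))$. By (Q) they are conjugate in $C_G(x)$, so $y=x$.

If $C_P(x)\ne P$, choose $n\in N_P(C_P(x))\setminus C_P(x)$. Then $x^n\neq x$ commutes with $x$, a contradiction. So all elements of order $p$ in $P$ are central in $P$.

Now let $x\in P$ be arbitrary. By Lemma 3.1 and (M), the group $C_G(x)$ contains a Sylow $p$-subgroup $P_1$ of $G$ and controls fusion. As $x$ is central in $C_G(x)$, its $G$-class meets $P_1$ exactly in $\{x\}$. That class therefore meets every Sylow $p$-subgroup in one element. So no two distinct elements of $P$ are $G$-conjugate, and the focal subgroup theorem gives $P\cap[G,G]=1$. ∎

To prove the equivalences, we may now assume that $G=O\rtimes P$ with $O=O_{p'}(G)$ and $P$ abelian. Write $\bar C$ for the image of a subgroup $C$ in $P$.

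### Equivalence of conditions 1 and 2

Inflation identifies $\operatorname{res}^G_C$ with $H^*(P)\to H^*(\bar C)$. The cohomology of an abelian $p$-group is generated by $H^1$ and the reduced first Chern classes of its complex characters. This holds for cyclic groups and follows in general from the Künneth theorem.

Characters of $\bar C$ extend to $P$. So restriction is surjective exactly when it is surjective on $H^1$. This means that $\bar C/\bar C^p\to P/P^p$ is injective, that is, that $\bar C$ is neat.

### Condition 3 implies condition 2

Let $C=C_G(f)$. After conjugating $f$, the group $Q=C\cap P$ is Sylow in $C$, so $\bar C=Q$. The group $H=C_G(Q)$ contains $P$ and $f(\pi)$.

The subgroup $O_p(H)$ commutes with $O\cap H$ and with $P$, so it is central in $H$. It therefore lies in $C\cap P=Q$, and hence equals $Q$. By (Br), there is $x\in H$ with $P\cap P^x=Q$. Then $Q\le C_P(x)\le P\cap P^x=Q$, so $\bar C=C_P(x)$ is neat.

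### Condition 2 implies condition 3 when $g\ge2$

Let $d$ denote the minimal number of generators. A subgroup $Q\le P$ is neat exactly when $d(P)=d(Q)+d(P/Q)$. So $Q$ is neat exactly when its annihilator $Q^\perp$ is neat in $\operatorname{Hom}(P,\mathbb C^\times)$.

Let $Q=C_P(x)$ and $H=C_G(Q)$. Fix $\lambda\in Q^\perp$, viewed as a character of $G$. The number of conjugation orbits of $H$ on $H\times H$ whose stabilizers lie in $\ker\lambda$ is
$$\frac1{|H|}\sum_{c\in H}\lambda(c)|C_H(c)|^2=\sum_{[c]}\lambda(c)|C_H(c)|=\sum_{[h]}\ \sum_{u\in P_h}\lambda(u)\,|C_{C_H(h)}(u)|.$$
Here $[c]$ runs over the classes of $H$, $[h]$ runs over its classes of $p'$-elements, and $P_h$ is a Sylow $p$-subgroup of $C_H(h)$. The last equality writes $c=hu$ as the product of its $p'$-part and $p$-part. It uses that $P_h$ meets each class of $p$-elements of $C_H(h)$ exactly once.

Each inner sum is $|P_h|$ times the number of $P_h$-orbits on $C_H(h)$ whose stabilizers lie in $\ker\lambda$. So it is nonnegative. For $h=1$ it is positive, because of the $P$-orbit of $x\in H$. Hence $\lambda$ is trivial on $C_H(a,b)$ for some $a,b\in H$.

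Put $C=C_G(a,b)$, which contains $Q$. A Sylow $p$-subgroup of $C$ containing $Q$ is abelian, so it lies in $C_H(a,b)$. Thus $\lambda\in\bar C^\perp\subseteq Q^\perp$, and $\bar C^\perp$ is neat by condition 2. So $Q^\perp$ is a union of neat subgroups, and is therefore neat by definition. Hence $Q$ is neat.

### Freeness

If $P$ is central, then $G=P\times O$ and all the restrictions in (1) are isomorphisms.

Conversely, suppose that $Z_g^*$ is free. Each $H^*(C_G(x))$ is then a graded projective module over the connected algebra $H^*(G)$, so it is graded free. In particular, restriction to $C_G(x)$ is injective.

Let $E\le G$ have order $p$. By (Q), every $x\in G$ centralizes a conjugate of $E$. A finite group is not the union of the conjugates of a proper subgroup, so $E$ is central in $G$.

Lemma 3.1 and (M) now show that every $x\in G$ centralizes a conjugate of $P$. By the same argument, $P$ is central. ∎

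## 4. Theorem B, and Theorem A in odd characteristic

**Lemma 4.1.** *Let $U$ be an elementary abelian $\ell$-group with $\ell$ odd. Let $Q$ be a finite 2-group and $\varepsilon:Q\to\{\pm1\}$ a surjection with kernel $Q_0$. Form $G=U\rtimes Q$, with $Q$ acting through $\varepsilon$. For every $g\ge1$ there is $\psi\in[\tilde\Gamma,\tilde\Gamma]$ such that:*

* *$\psi(f_1,f_2)=(-f_1,f_2)$ for every $(f_1,f_2):\pi\to U\times Q_0$;*
* *$\psi$ fixes every other element of $\Omega$.*

*Proof.* Let $n=|Q|$, and let $N$ be the kernel of the action of $\tilde\Gamma$ on $\operatorname{Hom}(\pi,Q)$. By (T1) and (T2), $N$ maps onto $S=Sp_{2g}(\mathbb F_\ell)$.

List the homomorphisms $\pi\to Q$ with image not in $Q_0$ as $h_1,\dots,h_s$. The group $N$ permutes the lifts of $h_i$ to $G$. Let $N_i\trianglelefteq N$ be the kernel of this action.

Choose a standard generator $c$ with $\varepsilon h_i(c)=-1$. For every lift $f$, write $f(c)=uq$ with $u\in U$ and $q=h_i(c)$. Then $f(c)^2=q^2$, so $f(c)^n=1$. Thus $T_c^n\in N_i$ by (T1), and $N_i$ maps onto $S$ by (T2).

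The iterated commutator $[\dots[[N,N_1],N_2],\dots,N_s]$ lies in every $N_i$ and maps onto a term of the lower central series of $S$. Every such term contains $-1$. Indeed, $S$ is perfect unless $S=SL_2(\mathbb F_3)$, whose lower central series stabilizes at $Q_8$. Take $\psi$ in the iterated commutator mapping to $-1$. ∎

**Odd characteristic.** Take $U=\mathbb F_p^r$ and $Q=\{\pm1\}$. Since $-f_1$ is conjugate to $f_1$, the class $\psi$ acts trivially on $Z_g^0$. A nonzero $f:\pi\to U$ has centralizer $U$, and $\psi$ acts on its summand $H^*(U)$ by inversion of $U$.

For $r=1$, this gives the eigenvalue $-1$ on $Z_g^1$, hence on some composition factor $M$. Projectively equivalent linear representations differ by a character, and every character is trivial on $\psi$. So $M$ is new. This proves Theorem A for odd $p$.

For $r=2$, inversion has both eigenvalues $\pm1$ on $H^2(U)\cong\Lambda^2H^1(U)\oplus H^1(U)$. This proves Theorem B for odd $p$.

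**Theorem B in characteristic 2.** Let $X=\mathbb F_2^{2g+1}$ and $E=X\oplus X$. Let the additive group $\operatorname{End}(X)$ act faithfully on $E$ by $t\cdot(x,y)=(x,y+tx)$. Apply Lemma 4.1 to
$$U=\mathbb F_3,\qquad Q=E\rtimes\operatorname{End}(X),\qquad\varepsilon(x,y,t)=(-1)^{\operatorname{tr}t}.$$

The first coordinate $Q\to X$ is a homomorphism. For any $f_2:\pi\to Q_0$, its image in $X$ has dimension at most $2g$. So some rank-one idempotent $t$ kills this image. This $t$ has trace 1 and centralizes $f_2(\pi)$. Hence $(-f_1,f_2)$ is conjugate to $(f_1,f_2)$, and $\psi$ acts trivially on $Z_g^0$.

Now take $f_1\ne0$ and $f_2$ trivial. The corresponding summand is $H^*(U\times Q_0)=H^*(Q_0)$, on which $\psi$ acts by conjugation by some $t$ of trace 1. Suppose that this action were trivial. By (Q), the inclusion $E\to Q_0$ would be $Q_0$-conjugate to its composite with $t$. This is impossible, because $Q_0$ acts on $E$ through endomorphisms of trace 0.

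So $\psi$ acts as a nontrivial involution on some $H^m(Q_0)$. In characteristic 2, such an involution is not scalar. ∎

## 5. Theorem A in characteristic 2

### 5.1. Genus at least two

Let $G=A_4=\mathbb F_4\rtimes\mathbb F_4^\times$ and $V=H^1(\Sigma_g,\mathbb F_2)$. Write $\Omega=\Omega_0\sqcup\Omega_1$, where $\Omega_0=\operatorname{Hom}(\pi,\mathbb F_4)=V\otimes\mathbb F_4$. Decompose
$$K[\Omega_0]=W_0\oplus W_1\oplus W_2$$
into eigenspaces for $\mathbb F_4^\times$, with $W_0$ the invariants. These are modules for $S=Sp_{2g}(\mathbb F_2)$. The space $H^1(\mathbb F_4,K)$ is the sum of the two nontrivial characters of $\mathbb F_4^\times$. Hence
$$Z_g^0=W_0\oplus K[\Omega_1]^G,\qquad Z_g^1\supseteq W_1\oplus W_2.$$

Filter the group algebra $K[\Omega_0]$ by powers of its augmentation ideal. The associated graded algebra is $\Lambda(V_K\oplus V_K)$, where $V_K=V\otimes K$ and $\mathbb F_4^\times$ acts on the two copies by its two nontrivial characters. So $W_j$ has the same composition factors as
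$$\bigoplus_{a-b\equiv j\ (3)}\Lambda^aV_K\otimes\Lambda^bV_K.\tag{2}$$

Let $L(\mu)$ be the simple module of highest weight $\mu$ for the algebraic group $Sp_{2g}$. We use Steinberg's theorems [St]. The $L(\mu)$ with $\mu$ 2-restricted remain simple and pairwise nonisomorphic on $S$. For restricted $\mu_0$, one has $L(\mu_0+2\mu_1)|_S\cong(L(\mu_0)\otimes L(\mu_1))|_S$.

Write $|\mu|$ for the sum of the standard coordinates of a weight. This sum is nonnegative on positive roots. We claim:

> $(*)$ If $\nu$ is restricted and $L(\nu)|_S$ is a composition factor of $L(\mu)|_S$, then $|\nu|\le|\mu|$.

This is clear if $\mu$ is restricted. Otherwise write $\mu=\mu_0+2\mu_1$ with $\mu_1\ne0$. Every algebraic composition factor $L(\mu')$ of $L(\mu_0)\otimes L(\mu_1)$ has $|\mu'|\le|\mu_0|+|\mu_1|<|\mu|$. Induction proves $(*)$.

Put $\lambda=\omega_{g-1}+\omega_g=(2,\dots,2,1)$, which is restricted, and let $M=L(\lambda)|_S$. Since $\lambda$ is the highest weight of $\Lambda^gV_K\otimes\Lambda^{g-1}V_K$, the module $M$ occurs in $W_1$, hence in $Z_g^1$.

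*$M$ does not occur in $W_0$.* A weight of $\Lambda^aV_K$ has coordinates in $\{0,\pm1\}$. Their sum is congruent to $a$ modulo 2 and is at most $g-|a-g|$. If $M$ occurs in a summand of (2), then $(*)$ gives $|a-g|+|b-g|\le1$. For $j=0$ this forces $a=b=g$. The only weight of $\Lambda^gV_K\otimes\Lambda^gV_K$ with coordinate sum at least $2g-1$ is $2\omega_g$. But $L(2\omega_g)|_S\cong L(\omega_g)|_S\not\cong M$.

*$M$ does not occur in $K[\Omega_1]$.* Let $N$ be the kernel of $\tilde\Gamma$ on $\operatorname{Hom}(\pi,\mathbb F_4^\times)$. It maps onto $S$ by (T1) and (T2), so $M|_N$ is simple. If $M$ occurred, then $M|_N$ would occur in the permutation module on the lifts of a single nontrivial $h:\pi\to\mathbb F_4^\times$.

Choose a standard generator $c$ with $h(c)\ne1$. Every lift sends $c$ to an element of order 3, so $T_c^3\in N$ fixes every lift. A transvection would therefore act trivially on $M$. By (T2), all of $S$ would act trivially, which is false.

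Finally, suppose that $M\otimes\chi$ occurs in $Z_g^0$ for a character $\chi$. Since $T_c^6$ acts trivially on $\Omega$, we have $\chi(T_c)^6=1$. The abelianization of $\Gamma_g$ is generated by a twist and has order dividing 10 [FM]. So $\chi^2=1$, and $\chi=1$ in characteristic 2. Hence $M$ is new. ∎

### 5.2. Genus one

Let $H=\mathbb F_8\rtimes\mathbb F_8^\times$ and
$$G=(\mathbb F_{13}\times H)\rtimes\langle\sigma\rangle.$$
Here $\sigma$ has order 3, acts on $H$ by Frobenius, and acts on $\mathbb F_{13}$ by multiplication by 3.

The set $\Omega$ consists of commuting pairs, and $G$ has exponent $2\cdot3\cdot7\cdot13$. So $SL_2(\mathbb Z)$ acts through $\prod_{\ell=2,3,7,13}SL_2(\mathbb F_\ell)$, the $\ell$-factor acting on the $\ell$-part of a pair.

Let $B_2\le SL_2(\mathbb F_2)$ be the subgroup of order 3. For $\ell=7,13$, let $B_\ell\le SL_2(\mathbb F_\ell)$ consist of the upper triangular matrices whose diagonal entries are cube roots of unity. Here matrices act on $\operatorname{Hom}(\pi,\mathbb F_\ell)=\mathbb F_\ell^2$. We have:

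> $(**)$ For $v\in\mathbb F_\ell^2$ and a nontrivial cube root of unity $\zeta\in\mathbb F_\ell$, some $b\in B_\ell$ with nontrivial diagonal satisfies $bv=\zeta v$.

If $v\in\mathbb F_\ell e_1$, take $b=\operatorname{diag}(\zeta,\zeta^{-1})$. Otherwise define $b$ by $be_1=\zeta^{-1}e_1$ and $bv=\zeta v$.

The group $B=B_2\times1\times B_7\times B_{13}$ has odd order. Let $\theta:B\to K^\times$ be a nontrivial character factoring through the diagonal of $B_{13}$.

*$\theta$ does not occur in $Z_1^0|_B$.* It suffices to show that $\theta$ is nontrivial on the stabilizer of each class $[f]$. If $f$ has trivial 13-part, then $B_{13}$ fixes it. Otherwise $f=(v,h)$ takes values in $C_G(\mathbb F_{13})=\mathbb F_{13}\times H$. Since $H$ is a Frobenius group, we may conjugate so that $h$ takes values in $\mathbb F_8^\times$ or in $\mathbb F_8$.

There is $b'\in B_2\times B_7$ such that $b'h$ is $H$-conjugate to $\sigma h$:

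* If the image lies in $\mathbb F_8^\times$, then $\sigma h=h^2$. Use $(**)$ with $\ell=7$.
* If the image has order 2, take $b'=1$, because $\mathbb F_8^\times$ is transitive on nonzero vectors.
* If the image has order 4, conjugate it to the trace-zero plane. On this plane $\sigma$ acts with order 3, so a suitable $b'\in B_2$ works.

By $(**)$, choose $b\in B_{13}$ with $bv=3v$ and $\theta(b)\ne1$. Then $bb'f$ is conjugate to $\sigma f\sigma^{-1}$. So $bb'$ stabilizes $[f]$, and $\theta(bb')\ne1$.

*$\theta$ occurs in $Z_1^4|_B$.* Take $f=(e_1,1)$, whose centralizer is $\mathbb F_{13}\times H$. The group $B$ preserves its summand $H^*(H)$. It acts there through the diagonal of $B_{13}$, by powers of $\sigma$. We have
$$H^*(H)=K[u_0,u_1,u_2]^{\mathbb F_8^\times},$$
where $u_i$ is the degree-one class $x\mapsto x^{2^i}$. The invariant monomials $u_0^3u_2$, $u_1^3u_0$ and $u_2^3u_1$ are permuted cyclically by $\sigma$. So all three characters of $\langle\sigma\rangle$ occur in $H^4(H)$.

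Some composition factor of $Z_1^4$ therefore contains $\theta$. Every character $SL_2(\mathbb Z)\to K^\times$ has odd order, so it factors through $SL_2(\mathbb F_3)$ and is trivial on $B$. Hence this factor is new. ∎

## 6. Theorem A in characteristic zero

Let $A$ have antipode $S$, ribbon element $v$, monodromy matrix $\mathcal Q=R_{21}R$ and right integral $\rho\in A^*$. The coadjoint action is $(a\varphi)(b)=\varphi(S(a_{(1)})ba_{(2)})$. The mapping class group action is generated by the following $A$-linear automorphisms of $\mathcal L^{\otimes g}$, applied to one tensor factor or to two adjacent factors ([LMSS1, §§2.4, 2.6]; see also [LMSS2, §4]):
$$\mathfrak T\varphi(a)=\varphi(av),\qquad\mathfrak S\varphi(a)=\varphi(\mathcal Q^1)\rho(S(\mathcal Q^2)a),$$
$$\mathfrak N(\varphi\otimes\varphi')(a\otimes a')=\varphi(av_{(1)})\,\varphi'(S(v_{(2)})a').$$

Put $\tau=\mathfrak T^{\otimes g}$. We will find a composition factor of $Z_g^1$ on which $\tau$ has a Jordan block of size $2g$, and show that $Z_g^0$ has no such factor. Jordan block sizes are invariant under projective equivalence, so this suffices. The use of exterior algebras and a Lefschetz $\mathfrak{sl}_2$ is inspired by Kerler [Ke].

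### 6.1. The algebra

Let $A$ be generated by commuting grouplike involutions $k,l$ and by elements $x_1,x_2,y_1,y_2$ that anticommute with $k$ and $l$. With braces denoting anticommutators, impose
$$\{x_i,x_j\}=\{y_i,y_j\}=0,\qquad\{x_i,y_j\}=\delta_{ij}(1-kl),$$
$$\Delta x_i=x_i\otimes1+k\otimes x_i,\qquad\Delta y_i=y_i\otimes1+l\otimes y_i.$$
This is the 64-dimensional Drinfeld double of the Nichols Hopf algebra $\langle k,x_1,x_2\rangle$, studied in genus one and degree zero in [CKWZ]. It is factorizable, with
$$R=\exp\Big(\sum_i x_i\otimes y_il\Big)R_0,\qquad R_0=\tfrac12(1\otimes1+k\otimes1+1\otimes l-k\otimes l).$$

The Nichols Hopf algebra and its dual are unimodular, and $S^2$ is conjugation by $k$. So $v=ku^{-1}$ is a ribbon element, where $u=S(R^2)R^1$ [KR]. The integral $\rho$ extracts the coefficient of $x_1x_2y_1y_2$ in the basis $x^Iy^Jk^al^b$.

The central involution $z=kl$ splits $A$ into $A_\pm=\frac{1\pm z}2A$. The algebra $A_-$ is a nondegenerate Clifford algebra extended by $\langle k\rangle$, so it is semisimple. Also $A_+=\Lambda(\mathfrak h)\rtimes\langle k\rangle$, where $\mathfrak h$ is spanned by the $x_i$ and $y_i$.

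In $A_+$, put $\xi_i=S(x_i)=x_ik$ and $\eta_i=S(y_i)=y_ik$. These generate an exterior algebra $B=S(\Lambda(\mathfrak h))$, which commutes with $\mathfrak h$. We obtain dual decompositions
$$A=B\oplus kB\oplus A_-,\qquad\mathcal L=\mathcal L_0\oplus\mathcal L_1\oplus\mathcal L_2.$$
Grade $\mathcal L_0$ and $\mathcal L_1$ in degrees $0,\dots,4$, dually to the grading of $B$.

For $x\in\mathfrak h$, the adjoint operator on $A_+$ is $a\mapsto xka+kax$. It kills $B$, and it sends $kb$ to $-2k(xk)b$ for $b\in B$. So the three summands of $\mathcal L$ are submodules, and:

* on $\mathcal L_0$, the space $\mathfrak h$ acts by zero, while $k$ and $l$ act by parity;
* $\mathcal L_1$ is free over $\Lambda(\mathfrak h)$, hence projective over the quotient Hopf algebra $A_+$, and $\mathfrak h$ lowers its degree by one.

### 6.2. The generators on $W=\mathcal L_0^{\otimes g}$

In $A_+$ one has $u=k(1+x_1y_1)(1+x_2y_2)$. So the $A_+$-component of $v$ is $e^\omega$, where $\omega=\xi_1\eta_1+\xi_2\eta_2$ is central. Thus $\mathfrak T$ preserves each $\mathcal L_i$. It is semisimple on $\mathcal L_2$. On $\mathcal L_0$ and $\mathcal L_1$ it equals $e^E$, where $E\varphi=\varphi(\,\cdot\,\omega)$ lowers degree by two.

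Moving $(R_0)_{21}$ past the second exponential in $R_{21}R$ gives
$$\mathcal Q=\exp\Big(\sum y_il\otimes x_i\Big)\exp\Big(-\sum x_il\otimes y_iz\Big)(R_0)_{21}R_0.$$
In $A_+\otimes A$, the product $(R_0)_{21}R_0$ equals $1\otimes\frac{1+z}2+k\otimes\frac{1-z}2$. So the component of $\mathcal Q$ in $B\otimes A$ coincides with its component in $A_+\otimes A_+$, and equals
$$\mathcal Q_+=\prod_{i=1}^2(1-\xi_i\otimes y_i)(1+\eta_i\otimes x_i)\in B\otimes\Lambda(\mathfrak h).$$
Since $\Delta v=\mathcal Q(v\otimes v)$, the $A_+\otimes A_+$-component of $(\mathrm{id}\otimes S)\Delta v$ lies in $B\otimes B$. Hence $\mathfrak N$ preserves $\mathcal L_0\otimes\mathcal L_0$.

Set
$$(e_1,\dots,e_4)=(\xi_1,\eta_1,\xi_2,\eta_2),\qquad(e_1',\dots,e_4')=(-\eta_1,\xi_1,-\eta_2,\xi_2).$$
For $I=\{j_1<\dots<j_r\}$, let $\varphi_I\in\mathcal L_0$ be the basis vector dual to $e_{j_1}\cdots e_{j_r}$, and put $b_I=e'_{j_r}\cdots e'_{j_1}$. The formula for $\mathcal Q_+$ gives
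$$\mathfrak S\varphi_I=\rho(b_I\,\cdot\,).$$
This functional lies in $\mathcal L_0$, because $\rho(kB)=0$. So all the generators preserve $W$.

Let $J_1=\{1,2\}$ and $J_2=\{3,4\}$. Then
$$E\varphi_I=\sum_{J_i\subseteq I}\varphi_{I\setminus J_i},\qquad\omega b_I=-\sum_{J_i\cap I=\emptyset}b_{I\cup J_i}.$$
Therefore $F=-\mathfrak S^{-1}E\mathfrak S$ satisfies
$$F\varphi_I=\sum_{J_i\cap I=\emptyset}\varphi_{I\cup J_i},\qquad[E,F]\varphi_I=(2-|I|)\varphi_I.$$
So $E$ and $F$ define an action of $\mathfrak{sl}_2$. On the tensor power $W$, degree $d$ has weight $2g-d$.

Every subspace of $W$ stable under the mapping class generators is stable under $\log\tau$ and its conjugate by $\mathfrak S^{\otimes g}$. It is thus an $\mathfrak{sl}_2$-submodule. On each composition factor of $W$, the Jordan block sizes of $\tau$ are therefore the dimensions of the irreducible $\mathfrak{sl}_2$-constituents of that factor.

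The generators commute with $k$, so they preserve the even and odd parts of $W$. We conclude:

* On composition factors of $W_{\rm ev}$, all weights are even, so all Jordan blocks have odd size.
* The highest weight of $W_{\rm odd}$ is $2g-1$, so some composition factor $M$ of $W_{\rm odd}$ has a block of size $2g$.

### 6.3. Comparing degrees zero and one

Since $W$ is an $A$-module summand of $\mathcal L^{\otimes g}$, the equivariant maps $\operatorname{Ext}_A^m(K,W)\to Z_g^m$ are injective. Let $\Pi$ be the one-dimensional module on which $k$ and $l$ act by $-1$. Letting $x_1$ map $K$ onto $\Pi$ defines a nonsplit extension, so $\operatorname{Ext}^1_A(K,\Pi)\neq0$. We have
$$Z_g^0\supseteq W_{\rm ev},\qquad Z_g^1\supseteq\operatorname{Ext}^1_A(K,\Pi)\otimes W_{\rm odd}.$$
So $M$ occurs in $Z_g^1$.

As a $\langle\tau\rangle$-module, $Z_g^0/W_{\rm ev}$ is the direct sum of the $A$-invariants of the modules $X=\mathcal L_{i_1}\otimes\dots\otimes\mathcal L_{i_g}$ with some $i_j\ne0$. There are two cases.

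* **Some $i_j=2$.** The logarithm of the unipotent part of $\tau$ is a sum of at most $g-1$ commuting operators of cube zero. Its $(2g-1)$-st power vanishes.
* **All $i_j\le1$.** Then $X$ is projective over $A_+$, so its invariants lie in $x_1x_2y_1y_2X$. They have degree at most $4g-4$. Since $\log\tau$ lowers degree by two, its $(2g-1)$-st power kills them.

So all Jordan blocks of $\tau$ on subquotients of $Z_g^0/W_{\rm ev}$ have size at most $2g-1$. Together with §6.2, this shows that no composition factor of $Z_g^0$ has a block of size $2g$. Hence $M$ is new, and Theorem A is proved. ∎

The Jordan block also shows that $M$ has infinite projective image.

## 7. Two complements

**The dihedral groups and $A_4$ are smallest possible.** If $G$ has a normal $p$-complement $O$, then $D(G)$ has no new composition factors in any genus.

Indeed, put $X=K[\Omega]^O$. Then $Z_g^m=H^m(G/O,X)$ is a $\tilde\Gamma$-subquotient of a sum of copies of $X$. Let $I$ be the augmentation ideal of $K[G/O]$, which is nilpotent, and let $X_i\subseteq X$ be the subspace killed by $I^i$. Multiplication by a basis of $I^i$ embeds $X_{i+1}/X_i$ equivariantly in a sum of copies of $X_1=Z_g^0$. This proves the claim.

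A group without a normal $p$-complement has order at least $2p$, and at least 12 if $p=2$. So the groups in the second and third rows of Theorem A have minimal order.

**In fixed genus, Theorem C cannot be checked in bounded degree.** Let $p=2$, and let $G$ be extraspecial of order $2^{1+2n}$ with $n>2g$. Each $C_G(f)$ is the preimage of a subspace $Y\le\mathbb F_2^{2n}$ of codimension at most $2g$.

By [Q2], the ring $H^*(C_G(f))$ is generated by $Y^*$ and one class of degree $2^h$. Here $h$ is the codimension in $Y$ of a largest totally singular subspace, so $h\ge n-2g$. Thus the submodule generated by $Z_g^0$ agrees with $Z_g^*$ in all degrees below $2^{n-2g}$. By Theorem C, it is nevertheless a proper submodule.
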